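# On the Ergodicity of Renormalized Yukawa Semigroups and the Uniqueness of the Yukawa₂ Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum of the ultraviolet-renormalized, spatially cutoff Yukawa Hamiltonian in two space-time dimensions is unique at every coupling strength. This follows from ergodicity of its semigroup, which we establish for scalar and pseudoscalar couplings, any number of fermion flavors and any semibounded polynomial boson self-interaction. For scalar coupling, the semigroup improves positivity on the $L^2$-space of an ordinary probability measure.

## 1. Introduction

Suppose that a selfadjoint semigroup preserves a self-dual cone and eventually connects any two non-zero vectors of that cone. Then its generator has at most one ground state [Gro72, Far72]. This Perron–Frobenius principle needs no small parameter. It is, however, hard to apply after renormalization, because a matrix element that is positive for each cutoff may vanish in the limit.

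For Nelson-type models this difficulty has been overcome. The renormalized non-relativistic model was treated at all total momenta by Miyao [Miy19] and Lampart [Lam21]. The semi-relativistic model was treated by Sloan [Slo74] at zero momentum. Hinrichs and Hiroshima [HH24] covered both models at all momenta by functional integration. These models are simplifications of Yukawa's relativistic theory, in which the Dirac field is replaced by one spinless particle and pair creation is discarded.

Here we study the Yukawa model itself, in two space-time dimensions. Glimm [Gli67] proved that its renormalized Hamiltonian is bounded below. Glimm and Jaffe [GJ70, GJ71] constructed it as a selfadjoint operator and proved that it has a vacuum vector, and Schrader [Sch71] added a boson self-interaction. Seiler and Simon [SS76] showed that the vacuum eigenspace has a component of charge zero. At weak coupling, cluster expansions give a unique vacuum even in infinite volume [MS76, CR77]. To our knowledge, uniqueness of the Glimm–Jaffe vacuum at general coupling has remained open. We prove it in this article.

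The first task is to find a cone for the fermions. Gross [Gro72] used a non-commutative cone for a Dirac field in an external field, see also [Cip25]. Related cones underlie Lieb's spin reflection positivity [Lie89] and its Majorana version [JP15, WHXX15]. An adaptation of these ideas handles every coupling with a pseudoscalar part. For the scalar coupling, such a cone leaves two parity sectors disconnected. We therefore construct a commutative $Q$-space for the Majorana field. Its finite-dimensional ancestor is the classical equivalence of fermion chains and Ising chains [SML64]; for Perron–Frobenius results on fermion–phonon chains see [MOT21]. The new points are that the order structure survives the continuum and infinite-volume limits, and that the Fock vacuum remains strictly positive.

The second task is to obtain strict positivity without an ultraviolet cutoff. As in [HH24], we start from a Feynman–Kac formula for the renormalized semigroup. Its integrand is a positive scalar times an operator that depends continuously on the boson path. Shifting the path towards zero then reduces ergodicity to that of the free semigroup.

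The spatial cutoff is arbitrary but fixed throughout. We make no claim about uniqueness in infinite volume.

## 2. Main Results on the Yukawa Model

We fix notation (Section 2.1), define the model (Section 2.2) and the relevant notions of positivity (Section 2.3), and state the main theorem (Section 2.4). The functional integral used in its proof is described in Section 2.5.

### 2.1. Fock Space Calculus

We write $\hat f(p)=\int e^{-ipx}f(x)\,dx$ and $\langle p\rangle=(1+p^2)^{1/2}$. The symbol $\|\cdot\|_2$ denotes an $L^2$- or Hilbert–Schmidt norm.

Let $\mathfrak h=L^2(\mathbb R;\mathbb C^n)$. The fermion Fock space $\mathcal F(\mathfrak h)$ has vacuum $\Omega$, annihilation operators $c(f)$, second quantizations $\Gamma$ and $d\Gamma$, and number operator $\mathcal N$. The word *real* refers to complex conjugation in position space. Fix a real orthonormal basis $(e_i)$ and put $c_i=c(e_i)$ and $c^*Bc^*=\sum B_{ij}c_i^*c_j^*$.

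For a real trace class operator $K$, with symmetric and antisymmetric parts $K_{\rm s}$ and $K_{\rm a}$, define the bounded selfadjoint operator
$$
\begin{aligned}
Q(K)&=\tfrac12\sum_{i,j}K_{ij}\big[c_i^*(c_j-c_j^*)+\text{h.c.}\big]
=d\Gamma(K_{\rm s})-\tfrac12\big(c^*K_{\rm a}c^*+\text{h.c.}\big)\\
&=\tfrac12\sum_{i,j}K_{ij}(c_i+c_i^*)(c_j-c_j^*)+\tfrac12\operatorname{tr}K .
\end{aligned}\tag{2.1}
$$
The first expression, the identity $\|c(f)-c^*(f)\|=\|f\|$ and the Cauchy–Schwarz inequality give
$$
|\langle\xi,Q(K_1K_2)\xi\rangle|\le\|K_2\|_2\,\langle\xi,d\Gamma(K_1K_1^*)\xi\rangle^{1/2}\|\xi\| .\tag{2.2}
$$

### 2.2. Yukawa Model

Let $\mu(k)=(k^2+\mu_0^2)^{1/2}$ and $\omega(p)=(p^2+M^2)^{1/2}$ with $\mu_0,M>0$. We identify the boson Fock space with the Gaussian space $L^2(\mathcal Q)$, on which
$$
\phi(x)=\int(4\pi\mu(k))^{-1/2}e^{-ikx}\alpha(k)\,dk,\qquad\alpha(k)=a^*(k)+a(-k),
$$
acts by multiplication.

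The real operator $z=M+\partial_x$ has the polar decomposition $z=u\omega$, with $u(p)=(M+ip)/\omega(p)$. The Dirac operator is
$$
h_0=-i\sigma_2\partial_x+M\sigma_1=\begin{pmatrix}0&z^*\\ z&0\end{pmatrix}
=\mathcal W\begin{pmatrix}\omega&0\\0&-\omega\end{pmatrix}\mathcal W^*,\qquad
\mathcal W=\frac1{\sqrt2}\begin{pmatrix}1&1\\u&-u\end{pmatrix}.
$$
We take $N\ge1$ Dirac fields $\psi_i=\mathcal W(b_i,d_i^*)$ on $\mathcal F=\mathcal F(L^2(\mathbb R;\mathbb C^{2N}))$. The Hilbert space is $\mathcal H=L^2(\mathcal Q;\mathcal F)$, with Fock vacuum $\Omega_0=1\otimes\Omega$. The free Hamiltonian is $H_0=d\Gamma(\mu)+H_F$, where $H_F=d\Gamma(\omega)$.

Let $\gamma=\cos\theta\,\sigma_1+\sin\theta\,\sigma_3$. The coupling is *scalar* if $\sin\theta=0$ and *pseudoscalar* if $\cos\theta=0$. With $\chi_\Lambda(p)=\mathbf 1_{|p|\le\Lambda}$, set
$$
V_\Lambda(m)=\sum_{i=1}^N:\!\psi_i^*\,\chi_\Lambda m\gamma\chi_\Lambda\,\psi_i\!:
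$$
for a real, compactly supported distribution $m$. The Yukawa interaction is obtained for $m=\lambda g\phi$, where $\lambda\in\mathbb R$ and $g\in C_c^\infty(\mathbb R)$ is real.

Write $b_p,d_p^*$ for the Fourier transforms of $b,d^*$, and $\gamma_{\pm\pm}(p,q)$ for the four entries of the unitary matrix $\mathcal W(p)^*\gamma\mathcal W(q)$. Suppressing the sum over flavors,
$$
V_\Lambda(\lambda g\phi)=\int w_\Lambda\,\alpha(k)\big[\gamma_{++}b_p^*b_q+\gamma_{+-}b_p^*d_q^*+\gamma_{-+}d_pb_q-\gamma_{--}d_q^*d_p\big]\,dk\,dp\,dq,\tag{2.3}
$$
where $w_\Lambda=\frac\lambda{2\pi}(4\pi\mu(k))^{-1/2}\hat g(k+p-q)\chi_\Lambda(p)\chi_\Lambda(q)$.

Put $W=\omega(p)+\omega(q)$. The counterterms are those of second order perturbation theory:
$$
\delta_\Lambda=\frac1{2\pi}\log\Lambda+\delta,\qquad
E_\Lambda=-N\int\frac{|w_\Lambda\gamma_{+-}|^2}{W+\mu(k)}\,dk\,dp\,dq .
$$
The finite mass renormalization $\delta\in\mathbb R$ is arbitrary. Given a real polynomial $P$ that is bounded below and $0\le h\in C_c^\infty(\mathbb R)$, let
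$$
\mathcal V_\Lambda(\phi)=N\delta_\Lambda\lambda^2\!\int g^2:\!\phi^2\!:+\int h:\!P(\phi)\!:-E_\Lambda,
\qquad H_\Lambda=H_0+V_\Lambda(\lambda g\phi)+\mathcal V_\Lambda(\phi).
$$
We take $\Lambda\ge2$ so large that $\delta_\Lambda\ge0$. By the theory of $P(\phi)_2$ Hamiltonians [Sim74] and the Kato–Rellich theorem, $H_\Lambda$ is essentially selfadjoint on $\mathscr D(H_0)\cap\mathscr D(\mathcal V_\Lambda)$. The renormalized Hamiltonian $H$ is defined by
$$
e^{-TH}=\operatorname*{s-lim}_{\Lambda\to\infty}e^{-TH_\Lambda},\qquad T>0.\tag{2.4}
$$
For one flavor this is the operator of Glimm and Jaffe, or of Schrader if $P\neq0$. The shape of the cutoff affects only the finite parts of the counterterms [GJ71]. Proposition 4 below proves that the limit exists in the stated generality.

### 2.3. Self-Dual Cones

A subset $\mathcal C$ of a Hilbert space is a *self-dual cone* if
$$
\mathcal C=\{\xi:\langle\xi,\eta\rangle\ge0\text{ for all }\eta\in\mathcal C\}.
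$$
The space is then the complexification of $\mathcal C-\mathcal C$. Every vector in $\mathcal C-\mathcal C$ is a difference of two orthogonal elements of $\mathcal C$. A vector is *strictly positive* if its inner product with every element of $\mathcal C\setminus\{0\}$ is positive.

A semigroup $e^{-TH}$ preserving $\mathcal C$ is *ergodic* if, for all $\xi,\eta\in\mathcal C\setminus\{0\}$, we have $\langle\xi,e^{-TH}\eta\rangle>0$ for some $T>0$. It *improves positivity* if this holds for every $T>0$.

A self-dual cone $\mathcal C\subset\mathcal F$ gives rise to the self-dual cone
$$
\mathcal P_{\mathcal C}=\{\Psi\in\mathcal H:\Psi(\phi)\in\mathcal C\text{ for a.e. }\phi\}.
$$

### 2.4. Ergodicity of Yukawa Semigroups

Our main result is proved at the end of Section 3.

**Theorem 1.** *There is a self-dual cone $\mathcal C\subset\mathcal F$, depending only on $M$, $N$ and $\theta$, for which $\Omega$ is strictly positive and the following statements hold for all $\mu_0,\lambda,g,\delta,h$ and $P$.*

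1. *The semigroup $e^{-TH}$ preserves $\mathcal P_{\mathcal C}$ and is ergodic.*
2. *The space $\ker(H-\inf\sigma(H))$ has dimension at most one. None of its non-zero vectors is orthogonal to $\Omega_0$.*
3. *If the coupling is scalar, there are a probability space $\Xi$ and a unitary $\mathcal H\to L^2(\mathcal Q\times\Xi)$ which maps $\Omega_0$ to $1$ and $\mathcal P_{\mathcal C}$ onto the non-negative functions. In this case $e^{-TH}$ improves positivity.*

Glimm and Jaffe [GJ70] proved that the bottom of the spectrum of their Hamiltonian is an eigenvalue. Hence we obtain:

**Corollary 2.** *For every coupling constant and every spatial cutoff, the Glimm–Jaffe Yukawa₂ Hamiltonian has exactly one normalized vacuum vector, up to a phase.*

*Remark 2.1.* By Theorem 1(2), a ground state is fixed by every unitary that commutes with $H$ and fixes $\Omega_0$. In particular, it has charge zero and is a flavor singlet. This strengthens the result of [SS76] quoted above.

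*Remark 2.2.* For scalar coupling, the ground state transformation turns $e^{-TH}$ into an ergodic symmetric Markov semigroup, just as in the purely bosonic $P(\phi)_2$ model. All charge sectors are included in this representation.

### 2.5. Feynman–Kac Formula

Fix $s=3/10$. We only use that $1/4<s<1/3$. Up to the end of Proposition 3, $\omega$ may be any real selfadjoint operator on $\mathfrak h$ with $\omega\ge M$.

A pair $(\omega,K)$ is *admissible* if $K(t)=\omega^s\kappa(t)\omega^s$ as forms, where $\kappa$ is a bounded measurable function from $[0,T]$ to the real Hilbert–Schmidt operators. We write $(\omega_n,K_n)\to(\omega,K)$ if

- $\omega_n^{-1}\to\omega^{-1}$ strongly,
- $\sup_{n,t}\|\kappa_n(t)\|_2<\infty$, and
- $\|\kappa_n(t)-\kappa(t)\|_2\to0$ for almost every $t$.

We call $K$ *regular* if it is bounded in trace norm. In that case let $U_T(K)$ be the solution, given by the Dyson series, of
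$$
\partial_tU_t=-\big(d\Gamma(\omega)+Q(K(t))\big)U_t,\qquad U_0=1.
$$
The second order term of $\langle\Omega,U_T(K)\Omega\rangle$ is the real number
$$
\ell_T(K)=\frac12\int_{0<r<t<T}\operatorname{tr}\big[K_{\rm a}(t)^*e^{-(t-r)\omega}K_{\rm a}(r)e^{-(t-r)\omega}\big]\,dr\,dt .\tag{2.5}
$$
It is the only term that can diverge for admissible $K$.

**Proposition 3.** *The map $(\omega,K)\mapsto e^{-\ell_T(K)}U_T(K)$ extends uniquely from regular to admissible pairs as a strongly sequentially continuous map $\mathcal U_T(\omega,K)$ with values in the bounded operators. Moreover:*

**(a)** *For $0<t<T$, the operator $\mathcal U_T$ is a positive multiple of the product of the corresponding operators for $[t,T]$ and $[0,t]$.*

**(b)** *If $K$ is constant in time, then $\varepsilon\mapsto\mathcal U_T(\omega,\varepsilon K)$ is norm differentiable at $0$. Its derivative is*
$$
\tfrac12\,c^*B_Tc^*\,e^{-Td\Gamma(\omega)},\qquad B_T=\int_0^Te^{-t\omega}K_{\rm a}e^{-t\omega}\,dt,
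$$
*plus terms that do not increase the particle number.*

**(c)** *As $T\downarrow0$, $\langle\xi,\mathcal U_T(\omega,K)\eta\rangle\to\langle\xi,\eta\rangle$ for vectors $\xi,\eta$ with finitely many particles.*

The proof is in Appendix A. We now return to $\omega=(p^2+M^2)^{1/2}$ and omit it from the notation.

By (2.1), $V_\Lambda(m)=Q(\chi_\Lambda K[m]\chi_\Lambda)$, where the matrix entries of $K[m]$ are real linear combinations of $m$, $mu$, $u^*m$ and $u^*mu$. Since $\int\omega(q+r)^{-2s}\omega(q)^{-2s}dq\le C\langle r\rangle^{1-4s}$, we have
$$
\|\omega^{-s}m\,\omega^{-s}\|_2\le C\|m\|_{H^{-1/10}} .\tag{2.6}
$$
Thus $\mathcal U_T[m]:=\mathcal U_T(K[m])$ is defined for every bounded measurable real path $m:[0,T]\to H^{-1/10}(\mathbb R)$. It is strongly continuous under bounded pointwise convergence of paths, and $\mathcal U_T[0]=e^{-TH_F}$.

Let $(\phi_t)$ be the Euclidean free field with covariance $(-\Delta+\mu_0^2)^{-1}$ on $\mathbb R^2$. For $f\in C_c^\infty(\mathbb R)$ one has $\mathbb E\|f(\phi_t-\phi_r)\|^2_{H^{-1/10}}\le C|t-r|^{1/5}$. By Kolmogorov's criterion we may take its paths to be continuous in $H^{-1/10}_{\rm loc}$.

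**Proposition 4.** *The limit (2.4) exists and defines a selfadjoint, lower semibounded operator $H$. There are almost surely finite real random variables $S_T$ such that*
$$
\langle\Phi,e^{-TH}\Psi\rangle=\mathbb E\Big[e^{S_T}\big\langle\Phi(\phi_T),\mathcal U_T[\lambda g\phi]\,\Psi(\phi_0)\big\rangle\Big]\tag{2.7}
$$
*for all simple functions $\Phi,\Psi:\mathcal Q\to\mathcal F$.*

This is an operator-valued form of the renormalized Matthews–Salam formula [Sei75, SS76]. Since we need precisely this form, we prove it in Appendix B.

## 3. Positivity of Fermionic Propagators and Their Functional Integrals

This section has three parts.

1. Theorem 5 constructs the commutative cone used for scalar coupling.
2. Theorem 7 provides a cone for all other couplings.
3. Section 3.3 transfers ergodicity from $H_0$ to $H$.

### 3.1. The Scalar Case

Let $\mathcal K=\mathcal F(L^2(\mathbb R))$, the Fock space of one Majorana field. For $\gamma=\sigma_1$ and one flavor,
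$$
V_\Lambda(m)=\tfrac12:\!(b^*+d)K(b-d^*)\!:+\text{ h.c.},\qquad K=\chi_\Lambda mu\chi_\Lambda .
$$
Substitute $b=(c_1+ic_2)/\sqrt2$ and $d=(c_1-ic_2)/\sqrt2$. The mixed terms cancel against their adjoints, and one copy of $Q(K)$ remains for each of the fields $c_1,c_2$. These operators are even, and $\ell_T$ is additive. Letting $\Lambda\to\infty$, we therefore obtain for $N$ flavors
$$
\mathcal F\cong\mathcal K^{\otimes2N},\qquad\mathcal U_T[m]\cong\mathcal U_T(mu)^{\otimes2N}.\tag{3.1}
$$
For $\gamma=-\sigma_1$, replace $m$ by $-m$.

**Theorem 5.** *There are a probability space $\Sigma$ and a unitary $\mathcal K\to L^2(\Sigma)$, mapping $\Omega$ to $1$, under which $\mathcal U_T(mu)$ preserves positivity for all $T>0$ and all real $m\in C([0,T];H^{-1/10})$.*

We approximate by finite chains. Let $a=1/n$, and define real orthonormal vectors by
$$
\hat e_j(p)=\sqrt a\,e^{-ipaj}\mathbf 1_{|p|\le\pi/a}.
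$$
Let $\mathfrak h_n$ be the span of the $e_j$ with $|j|\le L_n$, and let $\pi_n$ be the projection onto it. On $\mathfrak h_n$ put
$$
z_ne_j=(M+a^{-1})e_j-a^{-1}\pi_ne_{j+1},\qquad f_ne_j=f(aj)e_j
$$
for a function $f$. Since $\operatorname{Re}z_n\ge M$, the polar decomposition $z_n=u_n\omega_n$ has $\omega_n\ge M$ and $u_n$ real orthogonal. On $\mathfrak h_n^\perp$ we extend $\omega_n$ by $M$, and $u_n,f_n$ by zero.

**Lemma 6.** *The lengths $L_n$ can be chosen so that $\pi_n\to1$ and $\omega_n^{-1}\to\omega^{-1}$ strongly and, for every real $f\in C_c^\infty(\mathbb R)$,*
$$
\|\omega_n^{-s}f_nu_n\omega_n^{-s}-\omega^{-s}fu\,\omega^{-s}\|_2\to0,\qquad\|f_n\omega_n^{-1}-f\omega^{-1}\|_2\to0,\tag{3.2}
$$
$$
\limsup_{n\to\infty}\|\omega_n^{1/2}(f_n-u_n^*f_nu_n)\|_2^2\le C\int|\hat f(r)|^2r^2\langle r\rangle\,dr .\tag{3.3}
$$

*Proof.* First take $L_n=\infty$. Then $z_n$ is multiplication by $M+(1-e^{-ipa})/a$ on $|p|\le\pi/a$, and there
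$$
\omega_n(p)^2=M^2+2(1+Ma)(1-\cos pa)/a^2\ge c\,\omega(p)^2 .
$$
The kernel of $f_n$ is $(2\pi)^{-1}\sum_{l\in\mathbb Z}\hat f(p-q+2\pi l/a)$.

The strong convergences are immediate. The kernels in (3.2) converge locally uniformly. Their tails are uniformly small in $L^2$: this follows from Young's inequality, because $\omega^{-2s}$ and $\omega^{-1}$ are square integrable. This proves (3.2).

For (3.3), differentiation gives
$$
|u_n'(p)|=\frac{|M\cos pa-(1-\cos pa)/a|}{\omega_n(p)^2}\le\frac M{\omega_n(p)^2}+\frac a2 .
$$
Hence $\int\omega_n|u_n'|^2dp\le C$, the integral being over one period. The periodic function $\omega_n$ is $1$-Lipschitz, so
$$
\int\omega_n(p)|u_n(p)-u_n(p-r)|^2dp\le Cr^2\langle r\rangle .
$$
The kernel of $f_n-u_n^*f_nu_n$ is that of $f_n$ times $1-\overline{u_n(p)}u_n(q)$. This proves (3.3).

Now fix $n$ and let the length of the chain tend to infinity. The finite-chain operators $z_n$ and $z_n^*$, extended by $M$, converge strongly on the infinite lattice. They are uniformly bounded and uniformly invertible. Hence $u_n$, $u_n^*$ and all powers of $\omega_n$ converge strongly too. Since $f_n$ has finite rank, the lattice operators in (3.2) and (3.3) converge in Hilbert–Schmidt norm. This convergence is uniform over $f$ with $|f|\le1$ and support in $[-n,n]$.

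Choose $L_n$ so that these errors are at most $1/n$, and so that the same holds for $\pi_n$ and $\omega_n^{-1}$ applied to the first $n$ vectors of a fixed basis. ∎

*Proof of Theorem 5.* We proceed in four steps.

*Step 1. Finite chains.* On $\mathcal K_n=\mathcal F(\mathfrak h_n)\subset\mathcal K$, the operators
$$
x_j=c(e_j)+c^*(e_j),\qquad y_j=-i\big(c(u_n^*e_j)-c^*(u_n^*e_j)\big)
$$
form an irreducible representation of a Clifford algebra with an even number of generators. Such a representation is unique. We may therefore identify $\mathcal K_n$ with a chain of spins, with Pauli matrices $X_j,Y_j,Z_j$, so that
$$
x_j=Z_j\prod_{i>j}X_i,\qquad y_j=-Y_j\prod_{i>j}X_i .
$$
Then $ix_jy_j=-X_j$ and $ix_jy_{j+1}=Z_jZ_{j+1}$. For a real upper bidiagonal matrix $t$, formula (2.1) gives
$$
Q(tu_n)=-\frac12\sum_jt_{jj}X_j+\frac12\sum_jt_{j,j+1}Z_jZ_{j+1}+\text{const}.\tag{3.4}
$$

Let $\mathcal C_n$ be the cone of vectors with non-negative coordinates in the standard basis, where the $Z_j$ are diagonal. Let $|\cdot|_n$ be the coordinatewise modulus. If all $t_{jj}\ge0$, the off-diagonal entries of (3.4) are non-positive. Consequently $e^{-TQ(tu_n)}$ preserves $\mathcal C_n$, and
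$$
\big\langle|\xi|_n,Q(tu_n)|\xi|_n\big\rangle\le\langle\xi,Q(tu_n)\xi\rangle .\tag{3.5}
$$

This applies to $d\Gamma(\omega_n)=Q(z_n^*u_n)$, whose unique ground state is $\Omega$. We can thus fix the overall phase of the identification so that $\Omega\in\mathcal C_n$. The matrices $x_j$ and $iy_j$ are real, so $\mathcal C_n-\mathcal C_n$ is the real subspace of $\mathcal K_n$. Finally, $(-1)^{\mathcal N}=\prod_jX_j$, because both sides anticommute with all generators and fix $\Omega$. Hence $(-1)^{\mathcal N}$ preserves $\mathcal C_n$.

*Step 2. Compactness.* For real $\xi\in\mathcal K$ set $|\xi|_n=|\pi\xi|_n$, where $\pi=\Gamma(\pi_n)$. We claim that the sequence $(|\xi|_n)_n$ is relatively compact in $\mathcal K$.

The maps $|\cdot|_n$ are $1$-Lipschitz. It therefore suffices to prove relative compactness of $\zeta_n=|\xi_n|_n$, where $\xi_n$ is a fixed real polynomial in the operators
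$$
c^*(\varphi_{i,n}),\qquad\varphi_{i,n}=\omega_n^{-1}\pi_n\varphi_i,\qquad\varphi_i\text{ real},
$$
applied to $\Omega$. Indeed, such sequences converge, and their limits are dense in the real subspace.

Inequality (3.5) with $t=z_n^*$ gives
$$
\sup_n\langle\zeta_n,d\Gamma(\omega_n)\zeta_n\rangle<\infty .\tag{3.6}
$$
To prevent escape to spatial infinity, we apply (3.5) to a weighted Hamiltonian. Let $f=f^0(\cdot/R)$, where $f^0\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ near zero and $R\ge1$. On $\mathfrak h_n$ put
$$
\rho_n=1-f_n,\qquad D_n=f_n-u_n^*f_nu_n,\qquad
q_n(\eta)=\langle\eta,d\Gamma(\rho_n\omega_n\rho_n)\eta\rangle^{1/2}.
$$
The matrix $t=\rho_nz_n^*\rho_n$ is allowed in (3.5), and
$$
tu_n=\rho_n\omega_n\rho_n+(\rho_n\omega_n^{1/2})(\omega_n^{1/2}D_n).
$$
With $\varepsilon_n=\|\omega_n^{1/2}D_n\|_2\|\xi_n\|$, the inequalities (2.2) and (3.5) yield
$$
q_n(\zeta_n)^2-\varepsilon_nq_n(\zeta_n)\le q_n(\xi_n)^2+\varepsilon_nq_n(\xi_n).
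$$
Thus $q_n(\zeta_n)\le q_n(\xi_n)+\varepsilon_n$.

By (3.3), $\limsup_n\varepsilon_n\le CR^{-1/2}$. Moreover $\|[z_n,f_n]\|\le\|f'\|_\infty$, so
$$
q_n(\xi_n)^2\le C\sum_i\|\rho_n\varphi_{i,n}\|\,\|z_n\rho_n\varphi_{i,n}\|\le C\sum_i\|\rho_n\varphi_{i,n}\| .
$$
By (3.2), the last norms converge to $\|(1-f)\omega^{-1}\varphi_i\|$. We conclude that
$$
\lim_{R\to\infty}\limsup_{n\to\infty}q_n(\zeta_n)=0 .\tag{3.7}
$$

For a finite rank orthogonal projection $F$ and $\varphi\in\mathfrak h_n$, the splitting $\varphi=\rho_n\varphi+f_n\varphi$ gives
$$
\|(1-F)\varphi\|^2\le\frac2M\langle\varphi,\rho_n\omega_n\rho_n\varphi\rangle+2\|(1-F)f_n\omega_n^{-1}\|\,\langle\varphi,\omega_n\varphi\rangle .
$$
We second quantize this inequality and use $1-\Gamma(F)\le d\Gamma(1-F)$. With (3.2) and (3.6) we find
$$
\limsup_n\|(1-\Gamma(F))\zeta_n\|^2\le\frac2M\limsup_nq_n(\zeta_n)^2+C\|(1-F)f\omega^{-1}\| .
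$$
By (3.7) and compactness of $f\omega^{-1}$, the right side can be made arbitrarily small by choosing first $R$ and then $F$. Since $\Gamma(F)$ has finite rank, the claim follows.

*Step 3. The limiting cone.* By separability and the Lipschitz property, we can pass to a subsequence along which $|\xi|:=\lim_n|\xi|_n$ exists for every real $\xi$. Let $\mathcal C_\infty$ be the set of real $\xi$ with $|\xi|=\xi$. Equivalently, it is the set of norm limits of sequences $\xi_n\in\mathcal C_n$. It is thus a closed convex cone whose elements have non-negative inner products. It contains $\Omega$ and is invariant under $(-1)^{\mathcal N}$.

The vectors $\xi_\pm=\frac12(|\xi|\pm\xi)$ belong to $\mathcal C_\infty$ and are orthogonal. If $\eta\pm\xi\in\mathcal C_\infty$, then approximating these two vectors from $\mathcal C_n$ shows $\eta-|\xi|\in\mathcal C_\infty$. Hence $|\xi|$ is the supremum of $\xi$ and $-\xi$.

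The real subspace of $\mathcal K$ is therefore a separable Banach lattice with $\|\xi+\eta\|^2=\|\xi\|^2+\|\eta\|^2$ whenever $\xi\wedge\eta=0$. Every such lattice is order isometric to $L^2(\Sigma)$ for a $\sigma$-finite measure space $\Sigma$ [LT79, Theorem 1.b.2]. We use this identification from now on.

Let $m\in C_c^\infty(\mathbb R)$ be real and constant in time. For large $n$, the diagonal of $z_n^*+m_n$ is positive. By Step 1, $\mathcal U_T(\omega_n,m_nu_n)$ preserves $\mathcal C_n$. By Lemma 6 and Proposition 3, these operators converge strongly to $\mathcal U_T(mu)$, which thus preserves $\mathcal C_\infty$. Proposition 3(a) extends this to step functions of time. Continuity and (2.6) extend it to all real $m\in C([0,T];H^{-1/10})$.

*Step 4. Strict positivity of the vacuum.* Let $\mathcal L\subset L^2(\Sigma)$ be the space of functions supported in $\{\Omega>0\}$. The operator $e^{-Td\Gamma(\omega)}$ preserves positivity and fixes $\Omega$, so it leaves $\mathcal L$ invariant.

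Take non-negative $\xi\in\mathcal L^\perp$ and $\eta\in\mathcal L$, and a real $m\in C_c^\infty(\mathbb R)$. The function
$$
\varepsilon\mapsto\langle\xi,\mathcal U_T(\varepsilon mu)\eta\rangle
$$
is non-negative for both signs of $\varepsilon$ and vanishes at zero. Its derivative at zero therefore vanishes. It follows that the derivative in Proposition 3(b), with $K=mu$, leaves $\mathcal L$ invariant.

As a two-particle wave function in momentum space, the corresponding $B_T$ is a non-zero constant times
$$
\hat m(p+q)\big(u(-q)-u(-p)\big)\int_0^Te^{-t(\omega(p)+\omega(q))}dt .
$$
These functions are total in the antisymmetric subspace of $L^2(\mathbb R^2)$. To see this, note that $(p,q)\mapsto(p+q,\omega(p)+\omega(q))$ is a diffeomorphism of $\{p>q\}$ onto its image, by strict convexity of $\omega$. If an antisymmetric $G$ is orthogonal to all $B_T$, differentiate in $T$ and use uniqueness of the Fourier and Laplace transforms. This gives $\overline{G(p,q)}\,(u(-q)-u(-p))=0$ almost everywhere. Since $u$ is injective, $G=0$.

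Suppose that $\mathcal L$ contains the $2i$-particle spaces for all $i\le j$, as it does for $j=0$. Then it contains $c^*B_Tc^*e^{-Td\Gamma(\omega)}\eta$ for every $2j$-particle vector $\eta$. By density of the range of the semigroup, it contains $c^*B_Tc^*\eta$ as well. By totality, it contains the $(2j+2)$-particle space. Hence $\mathcal L$ contains all even vectors.

Every non-negative $\xi\in\mathcal L^\perp$ is therefore odd. But then $-\xi=(-1)^{\mathcal N}\xi\ge0$, so $\xi=0$. Thus $\Omega>0$ almost everywhere. Multiplying the measure by $\Omega^2$ and dividing all functions by $\Omega$ completes the proof. ∎

### 3.2. Couplings with a Pseudoscalar Part

We recall two standard results of modular theory.

First, let $\mathcal M$ be a von Neumann algebra with cyclic and separating vector $\Omega$ and modular objects $J,\Delta$. Its natural cone $\overline{\Delta^{1/4}\mathcal M_+\Omega}$ is self-dual and is preserved by $AJAJ$ for every $A\in\mathcal M$ [BR87, Section 2.5.4]. The vector $\Omega$ is strictly positive, because $0\le\Delta^{1/4}A\Omega\le\Omega$ whenever $0\le A\le1$.

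Second, let $\mathfrak h$ be a Hilbert space whose multiplication by the imaginary unit is denoted by $I$. Let $\mathcal R$ be a closed real subspace with $\mathcal R\cap I\mathcal R=\{0\}$ and $\mathcal R+I\mathcal R$ dense. Let $j\mathsf d^{1/2}$ be the polar decomposition of the map $\mathsf s:F+IG\mapsto F-IG$ for $F,G\in\mathcal R$, and put $\mathsf B(F)=c(F)+c^*(F)$. Then $\Omega$ is cyclic and separating for $\mathcal M=\{\mathsf B(F):F\in\mathcal R\}''$, with
$$
\Delta=\Gamma(\mathsf d),\qquad J=(-1)^{\mathcal N(\mathcal N-1)/2}\Gamma(j);
$$
see [Foi83, BJL02]. In particular,
$$
J\mathsf B(F)\mathsf B(G)J=\mathsf B(IjF)\mathsf B(IjG).\tag{3.8}
$$

**Theorem 7.** *If $\sin\theta\ne0$, there is a self-dual cone $\mathcal C\subset\mathcal F$, with $\Omega$ strictly positive, which is preserved by $\mathcal U_T[m]$ for all $T>0$ and all real $m\in C([0,T];H^{-1/10})$.*

*Proof.* After a real rotation of the spinors we have
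$$
\gamma=\sigma_1,\qquad h_0=h'+M'\sigma_3,\qquad M'=-M\sin\theta\ne0,
$$
where $h'$ is real and anticommutes with $\sigma_3$. The one-particle space of $\mathcal F$ is $L^2(\mathbb R;\mathbb C^2)\otimes\mathbb C^N$ with its usual real inner product and the complex structure $I=ih_0\omega^{-1}$. In this description $\mathsf B(F)=\psi(F)+\psi(F)^*$.

Let $\mathcal R=\{F:\bar F=\sigma_3F\}$. Its real orthogonal complement is $i\mathcal R$. The operator $ih'\omega^{-1}$ preserves both spaces, while the injective operator $iM'\sigma_3\omega^{-1}$ maps each into the other. Hence $\mathcal R\cap I\mathcal R=\{0\}$ and $\mathcal R^\perp\cap I\mathcal R^\perp=\{0\}$, so the results above apply. We take $\mathcal C$ to be the natural cone.

We claim that
$$
jF=\operatorname{sgn}(M')\,\omega^{-1}h_0\bar F .
$$
This map is an orthogonal involution which anticommutes with $I$. It sends $\mathcal R$ onto its symplectic complement $I\mathcal R^\perp$, so $j\mathsf s$ is selfadjoint. For $F\in\mathcal R$ we have
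$$
\operatorname{Re}\langle F,jF\rangle=|M'|\langle F,\omega^{-1}F\rangle\ge0,
$$
because $h'\sigma_3$ is skew-adjoint. Thus $j\mathsf s\ge0$, and the claim follows from uniqueness of the polar decomposition. In particular, $IjF=\operatorname{sgn}(M')\,i\bar F$.

For real $f$ and a fixed flavor, let $F=(f,0)$ and $G=(0,f)$. Then $F,iG\in\mathcal R$, and (3.8) gives
$$
\psi(F)^*\psi(G)+\text{h.c.}=\tfrac i2\mathsf B(F)\mathsf B(iG)-\tfrac i2\mathsf B(iF)\mathsf B(G)=A_f+JA_fJ,
$$
where $A_f=\frac i2\mathsf B(F)\mathsf B(iG)\in\mathcal M$.

Let $m\in C_c^\infty(\mathbb R)$ be real. Diagonalizing the real trace class operator $\chi_\Lambda m\chi_\Lambda$, we find $V_\Lambda(m)=A+JAJ+\text{const}$, with $A=A^*\in\mathcal M$ and a real constant. So $e^{-tV_\Lambda(m)}$ is a positive multiple of $e^{-tA}Je^{-tA}J$ and preserves $\mathcal C$.

The free semigroup also preserves $\mathcal C$. Indeed, the selfadjoint contraction $e^{-t\omega}$ commutes with $I$ and preserves $\mathcal R$, so $e^{-tH_F}$ commutes with $\Delta$. In a polynomial $A$ in the generators of $\mathcal M$, replace each $\mathsf B(F)$ by
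$$
\mathsf B\big(e^{-t\omega}F\oplus(1-e^{-2t\omega})^{1/2}F\big)
$$
and compress to the original Fock space. This is a $*$-homomorphism followed by a compression. By Wick's theorem, the result is a polynomial $A_t\in\mathcal M$ with $A_t\Omega=e^{-tH_F}A\Omega$. Thus $e^{-tH_F}\Delta^{1/4}A^*A\Omega\in\mathcal C$. The vectors $\Delta^{1/4}A^*A\Omega$ are dense in $\mathcal C$ by Kaplansky's theorem.

Trotter's formula now shows that $e^{-T(H_F+V_\Lambda(m))}$ preserves $\mathcal C$. By Proposition 3 we may remove $\Lambda$, and then pass to time-dependent $m$ as in Step 3 above. ∎

### 3.3. The Renormalized Semigroup

*Proof of Theorem 1.* For scalar coupling, put $\Xi=\Sigma^{2N}$ and let $\mathcal C$ be the cone of non-negative functions in $\mathcal F\cong L^2(\Xi)$, using (3.1) and Theorem 5. Otherwise take the cone of Theorem 7. In both cases $\Omega$ is strictly positive, and $\mathcal U_T[\lambda g\phi]$ preserves $\mathcal C$ almost surely.

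Let $\Phi,\Psi\in\mathcal P_{\mathcal C}$. Approximate them, in norm and almost everywhere, by simple $\mathcal C$-valued functions. Then (2.7) and Fatou's lemma give
$$
\langle\Phi,e^{-TH}\Psi\rangle\ge\mathbb E\Big[e^{S_T}\big\langle\Phi(\phi_T),\mathcal U_T[\lambda g\phi]\Psi(\phi_0)\big\rangle\Big]\ge0 .\tag{3.9}
$$
Thus $e^{-TH}$ preserves $\mathcal P_{\mathcal C}$. We next prove that
$$
\langle\Phi,e^{-TH}\Psi\rangle=0\quad\Longrightarrow\quad\langle\Phi,e^{-TH_0}\Psi\rangle=0 .\tag{3.10}
$$

Assume the left side. Since $e^{S_T}>0$, the inner product inside the expectation in (3.9) vanishes almost surely. Fix a countable set $\mathcal D$ that is dense, for the supremum norm, in the real functions of $C_c^\infty((0,T)\times\mathbb R)$. For $f\in\mathcal D$, the shift $\phi\mapsto\phi+f$ preserves null sets by the Cameron–Martin theorem. It changes neither $\phi_0$ nor $\phi_T$. Hence, almost surely,
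$$
\big\langle\Phi(\phi_T),\mathcal U_T[\lambda g(\phi+f)]\Psi(\phi_0)\big\rangle=0\qquad\text{for all }f\in\mathcal D .
$$

Fix such a path $\phi$. By mollifying and cutting off $-\phi$, we find $f_n\in\mathcal D$ such that $g(\phi_t+f_n(t))$ is bounded in $H^{-1/10}$, uniformly in $n$ and $t$, and tends to zero for each $t\in(0,T)$. Continuity of $\mathcal U_T$ gives
$$
\langle\Phi(\phi_T),e^{-TH_F}\Psi(\phi_0)\rangle=0 .
$$
Taking the expectation proves (3.10).

If $\Phi,\Psi\ne0$, then
$$
\lim_{T\to\infty}\langle\Phi,e^{-TH_0}\Psi\rangle=\langle\Phi,\Omega_0\rangle\langle\Omega_0,\Psi\rangle>0 .
$$
Together with (3.10), this proves (1).

In the scalar case, $e^{-TH_0}$ preserves positivity on an $L^2$-space and has a simple, strictly positive ground state. It therefore improves positivity [RS78, Theorem XIII.44]. Now (3) follows from (3.10).

For (2), note that the ground state space is spanned by vectors $\Psi=\Psi_+-\Psi_-$ with orthogonal $\Psi_\pm\in\mathcal P_{\mathcal C}$. For such a ground state,
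$$
\big\langle\Psi_++\Psi_-,e^{-TH}(\Psi_++\Psi_-)\big\rangle=\|e^{-TH}\|\,\|\Psi\|^2+4\langle\Psi_+,e^{-TH}\Psi_-\rangle .
$$
Since $\|\Psi_++\Psi_-\|=\|\Psi\|$, the last term vanishes for every $T$. By ergodicity, one of $\Psi_\pm$ is zero, so $\langle\Omega_0,\Psi\rangle\ne0$ unless $\Psi=0$. The functional $\langle\Omega_0,\cdot\rangle$ is thus injective on the real vector space of these ground states, which proves (2). ∎

## Appendix A. Propagators in Rough External Fields

*Proof of Proposition 3.*

*Step 1. Normal ordering.* On $\mathfrak h\oplus\mathfrak h$ define
$$
\mathbf K=\begin{pmatrix}K_{\rm s}&-K_{\rm a}\\K_{\rm a}&-K_{\rm s}\end{pmatrix},\qquad
G(t)=\begin{pmatrix}\mathbf 1_{t>0}e^{-t\omega}&0\\0&-\mathbf 1_{t<0}e^{t\omega}\end{pmatrix}.
$$
Then $Q(K)=\frac12:\!(c^*,c)\mathbf K(c,c^*)^{\mathsf T}\!:$, and $G$ is the time-ordered contraction. The connected Wick diagrams of a quadratic interaction are loops and open chains. The loops are
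$$
L_n=\frac{(-1)^{n+1}}{2n}\int_{[0,T]^n}\operatorname{tr}\big[\mathbf K(t_1)G(t_1-t_2)\cdots\mathbf K(t_n)G(t_n-t_1)\big]\,dt,\qquad n\ge2,
$$
and $L_2=\ell_T$.

Regard $\mathbf K$ as a multiplication operator and $G$ as a convolution operator on $[0,T]$. Let $\mathcal T(t,r)$ be the kernel of $\sum_{n\ge1}(-1)^n\mathbf K(G\mathbf K)^{n-1}$; its first term is $-\mathbf K(t)\delta(t-r)$. The chains sum to
$$
\begin{aligned}
A&=\iint e^{-(T-t)\omega}\mathcal T_{11}(t,r)e^{-r\omega}\,dr\,dt,\\
B&=\iint e^{-(T-t)\omega}\mathcal T_{12}(t,r)e^{-(T-r)\omega}\,dr\,dt,\\
B'&=\iint e^{-t\omega}\mathcal T_{21}(t,r)e^{-r\omega}\,dr\,dt .
\end{aligned}
$$
For regular $K$, Wick's theorem applied to the Dyson series gives, order by order in $K$,
$$
e^{-\ell_T}U_T=\exp\Big(\sum_{n\ge3}L_n\Big)\,e^{\frac12c^*Bc^*}\,\Gamma(e^{-T\omega}+A)\,e^{\frac12cB'c}.\tag{A.1}
$$

*Step 2. Short intervals.* We have $\|\omega^se^{-t\omega}\|\le t^{-s}$ for $t>0$, and $\|\omega^sG(t)\omega^s\|\le\vartheta(t):=|t|^{-2s}$. Restrict $\vartheta$ to $[-T,T]$. Since $s<1/3$, Young's inequality bounds the time integral in a loop of length $n\ge3$ by
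$$
T\|\vartheta^{*n}\|_\infty\le T\|\vartheta\|_{3/2}^3\|\vartheta\|_1^{n-3}\le C^nT^{n(1-2s)}.
$$
The time integral in a chain of length $n\ge1$ is at most
$$
\|t^{-s}\|^2_{L^2(0,T)}\|\vartheta\|_1^{n-1}\le C^nT^{n(1-2s)}.
$$
Hence $|L_n|$ for $n\geq3$, and the Hilbert–Schmidt norms of the $n$-th order terms of $A,B,B'$, are bounded by $\varepsilon^n$. Here
$$
\varepsilon=C_0T^{1-2s}\sup_t\|\kappa(t)\|_2
$$
with a universal constant $C_0$. Call the interval *short* if $\varepsilon<1/2$.

On a short interval, $\sum_{n\ge3}L_n$ is continuous in $(\omega,K)$, and $A,B,B'$ are continuous in Hilbert–Schmidt norm. This follows by dominated convergence. Each integrand converges because Hilbert–Schmidt convergence is preserved under multiplication by strongly convergent selfadjoint operators.

Next we bound the operators in (A.1). Let $s_j(A)$ be the singular values of $A$. On the $n$-particle space,
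$$
\|\Gamma(e^{-T\omega}+A)\|\le\prod_{j=1}^n\big(e^{-TM}+s_j(A)\big)\le\exp\big(-nTM+e^{TM}\sqrt n\,\|A\|_2\big),
$$
and $\|c^*Bc^*\|\le\|B\|_2\sqrt{n+2}$. With $\beta=TM/4$, the last bound implies
$$
\|(c^*Bc^*)^je^{-\beta\mathcal N}\|\le(C_\beta\|B\|_2)^j\sqrt{j!}\,.
$$
The operator product in (A.1) can therefore be written as
$$
\big[e^{\frac12c^*Bc^*}e^{-\beta\mathcal N}\big]\,\big[e^{2\beta\mathcal N}\Gamma(e^{-T\omega}+A)\big]\,\big[e^{-\beta\mathcal N}e^{\frac12cB'c}\big].
$$
All three factors are bounded. The outer ones are norm continuous in $(\omega,K)$, and the middle one is strongly continuous.

We define $\mathcal U_T$ on short intervals by the right side of (A.1). If the interaction is multiplied by a complex number $\zeta$, this expression is analytic for $|\zeta|<2$. So (A.1) is an operator identity for regular $K$. Statements (b) and (c) can be read off from (A.1) and the bounds above.

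*Step 3. General intervals.* Divide $[0,T]$ into short intervals. Let $\ell^\times$ be the part of the integral (2.5) in which $r$ and $t$ lie in different subintervals. Its integrand is $O(|t-r|^{-4s})$, and $4s<2$. Thus $\ell^\times$ is finite, real and continuous in $(\omega,K)$.

Define $\mathcal U_T$ as $e^{-\ell^\times}$ times the time-ordered product of the short-interval operators. It is strongly continuous, and it equals $e^{-\ell_T}U_T$ for regular $K$.

Every admissible $K$ is a limit of regular ones: compress $\kappa$ by real finite rank projections with range in $\mathscr D(\omega)$. The extension is therefore unique and independent of the partition. This also proves (a). ∎

## Appendix B. Removal of the Ultraviolet Cutoff

*Proof of Proposition 4.* The columns of $\mathcal W(p)$ equal $(1,\pm i\operatorname{sgn}p)/\sqrt2+O(\langle p\rangle^{-1})$. Their leading terms are eigenvectors of $\sigma_2$, which anticommutes with $\gamma$. Treating $pq>0$ and $pq\le0$ separately, we obtain
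$$
|\gamma_{++}|+|\gamma_{--}|\le C\min\Big\{1,\frac{\langle p-q\rangle}{\langle p\rangle+\langle q\rangle}\Big\},\qquad|\gamma_{+-}|^2=1-|\gamma_{++}|^2 .\tag{B.1}
$$

*Step 1. The second order loop.* With $p=q+r$, let
$$
\Pi_\Lambda(\nu,r)=\frac1{2\pi}\int\chi_\Lambda(p)\chi_\Lambda(q)|\gamma_{+-}(p,q)|^2\frac W{W^2+\nu^2}\,dq ,
$$
and put $\varrho=2+|\nu|+|r|$. The integrand without cutoffs is at most $1/\omega(q)$. By (B.1), it equals $(2|q|)^{-1}+O(\varrho q^{-2})$ for $|q|\ge2\varrho$. Considering $\Lambda\le4\varrho$ and $\Lambda>4\varrho$ separately, we find
$$
|\Pi_\Lambda-\delta_\Lambda|\le C\log\varrho,\qquad\Pi_\Lambda-\delta_\Lambda\text{ converges pointwise as }\Lambda\to\infty .\tag{B.2}
$$

Let $m=\lambda\mathbf 1_{[0,T]}g\phi$ and $K_\Lambda=\chi_\Lambda K[m]\chi_\Lambda$. A Fourier transformation in time shows that $\ell_T(K_\Lambda)=N\langle m,\Pi_\Lambda m\rangle$, where $\Pi_\Lambda$ acts as a Fourier multiplier on $\mathbb R^2$. Consequently,
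$$
\begin{aligned}
S_{\Lambda,T}:={}&\ell_T(K_\Lambda)-\int_0^T\mathcal V_\Lambda(\phi_t)\,dt\\
={}&N:\!\langle m,(\Pi_\Lambda-\delta_\Lambda)m\rangle\!:
-N\int|w_\Lambda\gamma_{+-}|^2\frac{1-e^{-T(W+\mu)}}{(W+\mu)^2}
-\int_0^T\!\!\int h:\!P(\phi)\!: .
\end{aligned}
$$
The second term converges by dominated convergence, and the third is independent of $\Lambda$. The first is an element of the second Wiener chaos, with kernel
$$
N\lambda^2\,Y_T^*\langle D\rangle^{-1/2}(\Pi_\Lambda-\delta_\Lambda)Y_T,\qquad
Y_T=\langle D\rangle^{1/4}\mathbf 1_{[0,T]}\,g\,(-\Delta+\mu_0^2)^{-1/2}.
$$

For $f\in C_c^\infty(\mathbb R^2)$, the operator $\langle D\rangle^{1/4}f\langle D\rangle^{-1}$ belongs to the Schatten class $\mathfrak S_4$, because $\langle\cdot\rangle^{-3/4}\in L^4(\mathbb R^2)$. Multiplication by $\mathbf 1_{[0,T]}$ is uniformly bounded on $H^{1/4}(\mathbb R^2)$ and tends strongly to zero as $T\downarrow0$. Hence $Y_T\in\mathfrak S_4$, and its $\mathfrak S_4$-norm tends to zero with $T$.

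By (B.2), the kernel converges in Hilbert–Schmidt norm as $\Lambda\to\infty$. Thus $S_{\Lambda,T}$ converges in $L^2$ to a real random variable $S_T$. Moreover, $S_T\to0$ in $L^2$ as $T\downarrow0$.

*Step 2. A uniform lower bound.* We show that $H_\Lambda\ge-C$ for all large $\Lambda$, for any $N$ and $P$. The method of completing squares is Glimm's [Gli67].

Let $\tau=3/4$ and $\mathcal N_\tau=d\Gamma(\mu^\tau)+d\Gamma(\omega^\tau)$. Fix $c>0$ such that
$$
\tilde\mu=\mu-c\mu^\tau\ge\mu/2,\qquad\tilde\omega=\omega-c\omega^\tau\ge\omega/2 .
$$
Write $H_0=\tilde H_0+c\mathcal N_\tau$ and $\tilde W=\tilde\omega(p)+\tilde\omega(q)$.

If $c_q$ is a fermion annihilator and $c_p^\#$ a fermion creator or annihilator, Cauchy–Schwarz in $(k,q)$ gives
$$
\Big|\Big\langle\Psi,\int f\,a^*(k)c_p^\#c_q\,\Psi\Big\rangle\Big|\le\|f\|_\tau\langle\Psi,\mathcal N_\tau\Psi\rangle,
\qquad\|f\|_\tau=\|(\mu(k)\omega(q))^{-\tau/2}f\|_2 .\tag{B.3}
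$$
Similarly, the form $\int fa^*(k)b_p^*d_q^*$ is bounded by $C\|f\|_2(\mathcal N_\tau+1)$.

For a fixed kernel multiplied by $\chi_\Lambda(p)\chi_\Lambda(q)$, both bounds improve to $\varepsilon\mathcal N_\tau+C_\varepsilon$ for every $\varepsilon>0$, uniformly in $\Lambda$. Indeed, we can approximate the kernel by a finite sum of products of $L^2$-functions, whose form is at most $C\|\mathcal N_\tau^{1/2}\Psi\|\|\Psi\|$.

This improvement applies to the terms of (2.3) containing $\gamma_{++}$ or $\gamma_{--}$. By (B.1), their squared norms in (B.3) are at most $C\int\mu^{-2\tau}dk<\infty$; for $\gamma_{--}$ one interchanges $p$ and $q$. It also applies to the pair terms restricted to $W\le R$, for each fixed $R$. What remains of (2.3) is
$$
V^>=\int f\,\alpha(k)b_p^*d_q^*+\text{h.c.},\qquad f=w_\Lambda\gamma_{+-}\mathbf 1_{W>R}.
$$

Put
$$
\beta=\frac f{\tilde W+\tilde\mu},\qquad X_{pq}=\int\beta\,\alpha(k)\,dk,\qquad B_k^*=\int\beta\,b_p^*d_q^*\,dp\,dq .
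$$
The $X_{pq}$ are multiplication operators on $L^2(\mathcal Q)$. Writing $|A|^2=A^*A$, and summing over flavors in $B_k^*$ and in the first two integrals, we have
$$
0\le\int\tilde\omega(p)\Big|b_p+\!\int\! X_{pq}d_q^*\,dq\Big|^2dp
+\int\tilde\omega(q)\Big|d_q-\!\int\! X_{pq}b_p^*\,dp\Big|^2dq
+\int\tilde\mu(k)\,|a(k)+B_k^*|^2dk .
$$
The terms of order zero and one in $\beta$ sum to
$$
\tilde H_0+V^>-\Big(\int\tilde\mu\beta\,a(-k)b_p^*d_q^*+\text{h.c.}\Big).
$$
The second order terms of the first two integrals are at most $N\int\tilde W|X_{pq}|^2$. For the third integral, the anticommutation relations give
$$
B_kB_k^*\le B_k^*B_k+N\int|\beta|^2dp\,dq,\qquad
B_k^*B_k\le N\mathcal N_\tau\int\omega(q)^{-\tau}|\beta|^2dp\,dq .
$$
The unwanted first order term and $\int\tilde\mu B_k^*B_k$ are thus both controlled by
$$
\|\mu\beta\|_\tau^2\le C\int_{W>R}\omega(q)^{-\tau}W^{-1-\tau}\,dp\,dq ,
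$$
which tends to zero as $R\to\infty$. For large $R$ we obtain
$$
\tilde H_0+V^>\ge-\frac c4\mathcal N_\tau-N\int\tilde W:\!|X_{pq}|^2\!:-N\int\frac{|f|^2}{\tilde W+\tilde\mu}.\tag{B.4}
$$
The last term, with its sign, is at least $E_\Lambda-C$, because $\int|w_\Lambda|^2(W+\mu)^{-5/4}$ is uniformly bounded.

It remains to combine the Wick square in (B.4) with the mass counterterm. Let $X^0_{pq}=W^{-1}\int f\alpha(k)\,dk$, and now write $m=\lambda g\phi$ for the time-zero field. We split
$$
:\!\delta_\Lambda\|m\|^2-\!\int\tilde W|X|^2\!:\;=\;:\!\langle m,\sigma m\rangle\!:+:\!\int\big(W|X^0|^2-\tilde W|X|^2\big)\!:\,,\tag{B.5}
$$
where $\sigma$ is the Fourier multiplier
$$
\sigma(r)=\delta_\Lambda-\frac1{2\pi}\int\chi_\Lambda(p)\chi_\Lambda(q)\mathbf 1_{W>R}\frac{|\gamma_{+-}|^2}W\,dq,\qquad p=q+r .
$$
Let $A_1,A_2$ be the kernels of the two quadratic forms on the right of (B.5), expressed in the white noise $\alpha$.

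Since $W\ge|p+q|$, the integral in $\sigma$ is at most $1+\log(2\Lambda/R)$ for $\Lambda\ge R$. So $\sigma\ge0$ if $R$ is large. By (B.2), $\sigma(r)\le C_R\log(2+|r|)$. Hence $A_1=\frac{\lambda^2}2\mu^{-1/2}g\sigma g\mu^{-1/2}$ is non-negative and has uniformly bounded Hilbert–Schmidt norm.

For $A_2$, write $\mu'=\mu(k')$ and use
$$
\Big|\frac1W-\frac{\tilde W}{(\tilde W+\tilde\mu)(\tilde W+\tilde\mu')}\Big|\le CW^{-5/4}(\mu+\mu')^{1/4}.
$$
Integration at fixed $r=p-q$ gives
$$
|A_2(k,k')|\le CR^{-1/4}\frac{(\mu+\mu')^{1/4}}{(\mu\mu')^{1/2}}\int|\hat g(k+r)\hat g(k'+r)|\,dr ,
$$
so $\|A_2\|_2\le CR^{-1/4}$.

Let $\mathcal N_B$ be the boson number operator. Diagonalizing into harmonic oscillators shows that
$$
\varepsilon\mathcal N_B+:\!\langle\alpha,A\alpha\rangle\!:\;\ge-4\varepsilon^{-1}\|A\|_2^2\qquad\text{if }A\ge-\varepsilon/4 .
$$
Also, $\varepsilon\mathcal N_B+\int h:\!P(\phi)\!:$ is bounded below for each $\varepsilon>0$, by Nelson's hypercontractive estimate [Sim74]. We choose $\varepsilon$ with $2\varepsilon\mathcal N_B\le\frac c4\mathcal N_\tau$, then choose $R$ large, and apply the first inequality with $A=N(A_1+A_2)$. The remaining $\frac c2\mathcal N_\tau$ absorbs the terms treated after (B.3). This proves the lower bound.

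*Step 3. The limit.* For finite $\Lambda$, the bound $\|V_\Lambda(\lambda g\phi)\|\le C_\Lambda\|g\phi\|_{H^{-1/10}}$ shows that this norm has all exponential moments. The Feynman–Kac–Nelson formula [Sim74] and a Dyson expansion therefore give
$$
\langle\Phi,e^{-TH_\Lambda}\Psi\rangle=\mathbb E\big[e^{S_{\Lambda,T}}\langle\Phi(\phi_T),\mathcal U_T(K_\Lambda)\Psi(\phi_0)\rangle\big].\tag{B.6}
$$
By linearity, it suffices to consider $\Phi=F\otimes\xi$ and $\Psi=G\otimes\eta$, with $F,G$ bounded and $\xi,\eta$ real. By Step 1 and Proposition 3, the integrand converges in probability to that of (2.7).

To obtain uniform integrability, we double the model. Let $H'_\Lambda$ be the Hamiltonian with $2N$ flavors and polynomial $2P$. Formula (B.6) and Step 2, applied to $H'_\Lambda$, give
$$
\mathbb E\big[e^{2S_{\Lambda,T}}\langle\xi,\mathcal U_T(K_\Lambda)\eta\rangle^2\big]
=\langle1\otimes\xi\otimes\xi,e^{-TH'_\Lambda}\,1\otimes\eta\otimes\eta\rangle\le e^{CT}\|\xi\|^2\|\eta\|^2 .\tag{B.7}
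$$
The inner product being squared is real, so this is a uniform $L^2$-bound. Hence (B.6) converges to the right side of (2.7).

The same argument works with cutoff $\Lambda$ on $[0,T]$ and cutoff $\Lambda'$ on $[T,2T]$. It shows that $\langle e^{-TH_{\Lambda'}}\Psi,e^{-TH_\Lambda}\Psi\rangle$ has a limit as $\Lambda,\Lambda'\to\infty$. Thus $e^{-TH_\Lambda}\Psi$ is Cauchy. By Step 2, the strong limits exist on all of $\mathcal H$ and form a selfadjoint semigroup bounded by $e^{CT}$.

Finally, let $T\downarrow0$ in (2.7), with $\xi,\eta$ having finitely many particles. By Step 1 and Proposition 3(c), the integrand converges in probability to $\overline{F(\phi_0)}G(\phi_0)\langle\xi,\eta\rangle$. It is bounded in $L^2$ by (B.7) and Fatou's lemma. The semigroup is therefore weakly, and hence strongly, continuous at zero. Its generator is $-H$. ∎
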